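\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hA}{\hat A}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of Global Rigidity for Totally Cartan Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spatzier and Vinhage proved that a cone transitive, totally Cartan action of $\R^k\times\Z^\ell$ is affine on a finite cover, unless some finite cover has a non-Kronecker rank one factor. We give a short, self-contained proof. The factor is obtained from the continuous functions invariant under a Lyapunov hyperplane. When there is no factor, we show directly that the flows along the coarse Lyapunov foliations are $C^1$, and Lie's theorem supplies the homogeneous structure. The conjugacy is $C^\infty$ for $C^\infty$ actions, and $C^{1,\theta}$ for every $\theta<1$ for $C^2$ actions. An example shows that it need not be $C^2$.
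\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A single Anosov diffeomorphism or flow can be perturbed freely, but commuting ones tend to be algebraic. Katok and Spatzier conjectured that a higher rank abelian Anosov action without rank one factors is smoothly conjugate to an algebraic action on a finite cover. Spatzier and Vinhage \cite{SV} established this for totally Cartan actions on arbitrary closed manifolds. This paper gives a short proof of their theorem. We first recall the terms in its statement.

\begin{definition}\label{def:cartan}
Let $A=\R^k\times\Z^\ell$ act locally freely on a closed connected manifold $X_0$, and put $\hA=\R^{k+\ell}$. An element of $A$ is \emph{Anosov} if it is normally hyperbolic to the $\R^k$-orbits. For elements of $\hA$ the word refers to the suspended action. The smallest nontrivial intersections of stable foliations of Anosov elements are the \emph{coarse Lyapunov foliations}.

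The action is \emph{totally Cartan} if these foliations are one-dimensional and the lines through Anosov elements of $A$ have dense union in $\hA$. It is \emph{cone transitive} if there are a point $x$ and an open cone $\mathcal C\subset\hA$ such that $\overline{\mathcal C}\setminus\{0\}$ consists of Anosov elements and $(\mathcal C\cap A)x$ is dense.
\end{definition}

\begin{definition}
A \emph{$C^s$ rank one factor} is an equivariant $C^s$ submersion from $X_0$ onto a manifold on which $A$ acts through a faithful, locally free $C^s$ action of a quotient group, this group being a compact extension of $\R$ or $\Z$. The factor is \emph{Kronecker} if it is a transitive action by translations of a torus. An action on a compact quotient $G/\Gamma$ of a Lie group by a discrete subgroup is \emph{affine} if each element acts by an automorphism followed by a left translation.
\end{definition}

Local rigidity of the standard algebraic actions is due to Katok and Spatzier \cite{KS97}. On tori and nilmanifolds, global rigidity was proved in \cite{FKS,RHW}. On an arbitrary manifold the homogeneous structure has to be built from the dynamics. Kalinin and Spatzier \cite{KaSp}, following Goetze and Spatzier \cite{GS}, did this with a Lie algebra of vector fields. They treated smooth totally Cartan actions of rank at least three in which every one-parameter subgroup is transitive. Totally nonsymplectic actions were studied in \cite{KalSad,DX}. Vinhage \cite{Vin} showed that the conjecture fails if the Anosov elements are not required to be dense.

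To reach the general totally Cartan case, \cite{SV} replaces Lie brackets by relations in a free product of groups, a method extended in \cite{DSVX}. We know of no other proof of the theorem. The present proof is simpler in the following ways.

\begin{itemize}
\item The rank one factor is defined at the outset, as a quotient of the manifold by invariant functions. One rescaling argument identifies it. This replaces the study of holonomies along broken paths and of their five modes of accumulation.
\item The Lie group comes from ordinary brackets of vector fields. We need no free products, no Gleason--Palais theorem, and no induction on geometric commutators.
\item All pairs of weights are treated in one argument, so the groups generated by opposite weights need not be classified.
\item We use neither SRB measures nor the regularity of fast holonomies. The only ergodic theory is Poincar\'e recurrence.
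\end{itemize}

\begin{theorem}[Main Theorem, Spatzier--Vinhage]\label{thm:main}
Let $\R^k\times\Z^\ell\acts X_0$ be a cone transitive, totally Cartan action.
\begin{enumerate}
\item Suppose that the action is $C^2$ and that, for some $\theta\in(0,1)$, no finite cover has a non-Kronecker $C^{1,\theta}$ rank one factor. Then a finite cover is conjugate to an affine action, by a diffeomorphism which is $C^{1,\theta'}$ for every $\theta'<1$.
\item Suppose that the action is $C^\infty$ and that no finite cover has a non-Kronecker $C^\infty$ rank one factor. Then a finite cover is $C^\infty$ conjugate to an affine action.
\end{enumerate}
\end{theorem}

In the arXiv text of \cite{SV}, part (1) is stated with a $C^2$ conjugacy, while the proof given there produces a $C^{1,\theta}$ conjugacy. We do not prove the $C^2$ assertion, because it is false.

\begin{proposition}\label{prop:example}
There is a $C^2$ cone transitive, totally Cartan action $\Z^2\acts\T^6$ such that no finite cover has a rank one factor and no finite cover is $C^2$ conjugate to an affine action.
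\end{proposition}

\begin{remark}
For $\ell>0$, the definition of cone transitivity in \cite{SV} mentions only the elements of $\overline{\mathcal C}\cap A$, and the proof applies the case $\ell=0$ to the suspension. Definition \ref{def:cartan} is the reading which that reduction uses. We need cone transitivity only to show that compact orbits are dense.
\end{remark}

\section{Summary and structure of the paper}

Throughout, the action is $C^r$ with $r=2$ or $r=\infty$. We put $r'=\infty$ if $r=\infty$, and $r'=(1,\theta)$ with $\theta\in(0,1)$ arbitrary if $r=2$. We pass to a finite cover $A\acts X'$ on which the coarse Lyapunov foliations $W^\alpha$ are oriented, and work on a suspension $\hA\acts X$. The foliations are indexed by a finite set $\Delta\subset\hA^*$ of \emph{weights}. The proof is organized around the following higher rank condition.

\begin{enumerate}
\item[(HR)] For every $\alpha\in\Delta$, each continuous $\ker\alpha$-invariant function on $X$ is constant on the leaves of $W^\beta$ for all $\beta\in\Delta$.
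\end{enumerate}

\subsection{Parts I and II: Preliminaries and an example}
Part I constructs a continuous $\ker\alpha$-invariant vector field along each $W^\alpha$. Kalinin and Spatzier \cite{KaSp} did this when $\ker\alpha$ is transitive. We need no such assumption, and this is what makes Part III short. The bound in Proposition \ref{prop:bounded} is due to \cite{SV}; our proof is a coarse form of the closing argument of \cite{KaSp}. Solving a cohomological equation by a supremum is a classical device associated with the Gottschalk--Hedlund theorem \cite{GH}. Part II proves Proposition \ref{prop:example} and is not used later.

\subsection{Part III: Rank one factors}

\begin{theorem}\label{thm:factor}
If \textup{(HR)} fails, then $A\acts X'$ has a non-Kronecker $C^{r'}$ rank one factor.
\end{theorem}

This is proved in Section \ref{sec:smooth-factor}. The division of the problem according to the dynamics of the hyperplanes comes from \cite{SV}, as does the use of fixed point sets and Journ\'e's theorem to make the factor smooth. Defining a fibration by a space of functions is in the spirit of the matching functions of \cite{GRH}.

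\subsection{Part IV: The homogeneous structure}

\begin{theorem}\label{thm:affine}
If \textup{(HR)} holds, then $A\acts X'$ is $C^{r'}$ conjugate to an affine action, by a conjugacy which does not depend on $\theta$.
\end{theorem}

This is proved in Section \ref{sec:proofs}. Condition (HR) gives a continuous frame which the action rescales by constants. We show that the frame is log-Lipschitz. In the example of Part II it is not Lipschitz, so we cannot take brackets at once. Instead we prove that its \emph{flows} are $C^1$ with constant derivative. The frame is then smooth in a new atlas, and we finish with a Lie algebra as in \cite{GS,KaSp}.

Logarithmic moduli for invariant bundles go back to Hurder and Katok \cite{HK}, and a renormalization of matrix entries similar to that in Section \ref{sec:frame} is used by Lee and Maldonado \cite{LM}. A Lipschitz estimate followed by almost everywhere differentiation also occurs in \cite[Part IV]{SV}, for geometric commutators. Elliptic regularity is used as in \cite{KS94}. No result of \cite{SV} is assumed below.

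\part{Preliminaries and the Derivative Cocycle}

\section{Dynamical foundations}

The \emph{suspension} of $A\acts X_0$ is the $\hA$-action on $(\hA\times X_0)/A$, where $[b+a,x]=[b,ax]$. For now, $X$ is this manifold or any connected finite cover of it. We fix a compatible smooth structure and a smooth Riemannian metric. The letter $C$ denotes constants which do not depend on the point.

\subsection{Weights and foliations}
We take the following from stable manifold theory \cite{HPS}; see also \cite[Section 2]{KaSp}. The bundle $TX$ is the direct sum of the tangent bundle $T\mathcal O$ of the orbits and the tangent bundles of the coarse Lyapunov foliations. The latter are invariant, H\"older and uniquely integrable, and their leaves are uniformly $C^r$.

Let $E$ be one of these line bundles and put $c(a,x)=\log\|Da|_{E_x}\|$. This is an additive cocycle. It satisfies $|c(a,x)|\le C|a|$, and it is H\"older in $x$, uniformly for bounded $a$. The function
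\[
\lambda(a)=\lim_{t\to\infty}t^{-1}\max_x c(ta,x)
\]
is sublinear, so $\{\lambda<0\}$ is an open convex cone. Together with its negative it contains all Anosov elements, which are dense. Hence it is a half-space $\{\alpha<0\}$. We call the functional $\alpha$ a weight, and write $E^\alpha$, $W^\alpha$ and $c_\alpha$. Distinct bundles have distinct half-spaces. Until Part IV, weights matter only up to positive multiples, and we write opposite weights as $\pm\alpha$.

By continuity, $\lambda(\pm h)\le0$ for $h\in\ker\alpha$, so $c_\alpha(th,x)=o(t)$ uniformly in $x$. If $gz=z$, then $c_\alpha(g,z)=c_\alpha(qg,z)/q$ for all integers $q\geq1$. Therefore
\begin{equation}\label{eq:fixed}
gz=z\quad\Longrightarrow\quad |c_\alpha(g,z)|\le C\dist(g,\ker\alpha).
\end{equation}

For every $a\in\hA$, the bundle $E^s_a=\bigoplus_{\alpha(a)<0}E^\alpha$ is tangent to the strong stable foliation $W^s_a$, which has uniformly $C^r$ leaves. We put $E^u_a=E^s_{-a}$ and $W^u_a=W^s_{-a}$. The Anosov elements are those on which no weight vanishes. An element of $\ker\alpha$ is \emph{generic} if no weight other than $\pm\alpha$ vanishes on it.

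We also use two standard regularity results.

\smallskip\noindent
\emph{Linearization} \cite{KL,Guy}. There are $C^r$ diffeomorphisms $\psi_x:E^\alpha_x\to W^\alpha(x)$, depending continuously on $x$ in the $C^r$ topology on compact sets, such that $\psi_x(0)=x$, $D\psi_x(0)=\id$ and $a\circ\psi_x=\psi_{ax}\circ Da$ for all $a\in\hA$. Explicitly, $\psi_x^{-1}(y)$ is the integral from $x$ to $y$ of $\lim_{t\to\infty}e^{c_\alpha(ta,\cdot)-c_\alpha(ta,x)}$ with respect to arc length, where $\alpha(a)<0$.

\smallskip\noindent
\emph{Journ\'e's theorem} \cite{Jou}. Consider two complementary continuous foliations with uniformly $C^{q,\theta}$ leaves, where $q\ge1$ and $0<\theta<1$. A function which is uniformly $C^{q,\theta}$ along both is $C^{q,\theta}$, with local bounds depending only on these data.

\subsection{Local lemmas}

\begin{lemma}\label{lem:paths}
Let $\zeta^1,\dots,\zeta^m$ be continuous flows generated by continuous vector fields $Z_1,\dots,Z_m$. Put $\Psi(t)=\zeta^1_{t_1}\cdots\zeta^m_{t_m}x$. Suppose that $\Psi(t)$ lies in a $C^1$ submanifold $N$ for small $t$, and that the $Z_i(x)$ form a basis of $T_xN$. Then every $y\in N$ near $x$ equals $\Psi(t)$ for some $t$ with $|t|\le Cd(x,y)$. If $N$ is compact and the hypotheses hold at all its points, the conclusion is uniform in $x$.
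\end{lemma}

\begin{proof}
In a suitable chart of $N$ we have $\Psi(t)=t+o(|t|)$. For small $y$, the map $t\mapsto t-\Psi(t)+y$ sends the closed ball of radius $2|y|$ into itself. Apply Brouwer's theorem.
\end{proof}

\begin{lemma}\label{lem:fix}
Let $g\in\hA$ fix $x$. Near $x$, the set $\Fix(g)$ lies in a $C^r$ submanifold whose tangent space at $x$ is $T_x\mathcal O\oplus\bigoplus_{\alpha(g)=0}E^\alpha_x$. If $g$ is Anosov, the orbit of $x$ is compact.
\end{lemma}

\begin{proof}
At $x$, the map $Dg-\id$ is invertible on $E^s_g\oplus E^u_g$. Apply the implicit function theorem to the corresponding components of $gz-z$ in a chart. If $g$ is Anosov, it follows that every orbit in the compact set $\Fix(g)$ is open in it, and hence also closed.
\end{proof}

\begin{lemma}\label{lem:closing}
Fix an Anosov element, and let $W^s_\ve$ and $W^u_\ve$ be its closed stable and unstable discs of a small size $\ve$. There is $\delta>0$ with the following property. If $g\in\hA$ and $gW^s_\ve(x)\subset B(x,\delta)$, then $g'y\in W^u_\ve(y)$ for some $y\in W^s_\ve(x)$ and some $g'$ with $|g'-g|\le\ve$.
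\end{lemma}

\begin{proof}
By local product structure there is a continuous map $\Pi:B(x,\delta)\to W^s_\ve(x)$ such that $z\in bW^u_\ve(\Pi z)$ for some $b$ with $|b|\le\ve$. Let $y$ be a Brouwer fixed point of $\Pi\circ g$.
\end{proof}

\subsection{Compact orbits}

\begin{lemma}\label{lem:dense}
The points with compact orbit are dense in $X$.
\end{lemma}

\begin{proof}
The statement passes to finite covers, so let $X$ be the suspension of $X_0$. If $\Delta$ is empty, $X$ is a single orbit. Otherwise bounded pieces of orbits are nowhere dense, so the dense cone orbit visits any open set $U\subset X_0$ at an unbounded set of times. Subtracting one of these times from the others, we obtain $x\in U$ and $g_j\to\infty$ such that $g_jx\in U$ and $g_j/|g_j|$ converges to an Anosov element $a$.

For large $j$, the element $g_j$ contracts $E^s_a$ and expands $E^u_a$ as strongly as we please. If $U$ is small, Lemma \ref{lem:closing} gives a point $y$ near $x$ and an Anosov element $g'$ near $g_j$. The map $-g'$ is a strong contraction of $W^u_a(y)$ into itself, so it has a fixed point near $y$. That point has a compact orbit by Lemma \ref{lem:fix}.
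\end{proof}

A compact orbit is a torus on which $\hA$ acts by translations. Thus points with compact orbit, and pairs of such points, are recurrent under every one-parameter subgroup.

\begin{lemma}\label{lem:spread}
Let $a$ be an Anosov element.
\begin{enumerate}
\item A nonempty closed $\hA$-invariant set $Z$ which is a union of $W^u_a$-leaves equals $X$.
\item A continuous function $f$ which is constant on $W^u_a$-leaves is constant on $W^s_a$-leaves.
\item A continuous $\hA$-invariant function is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p$ be a point near $Z$ with compact orbit. Then $W^s_a(p)$ meets $Z$, and recurrence gives $p\in Z$. By Lemma \ref{lem:dense}, $Z$ is open.

(2) By local product structure, the functions $f\circ(ta)$, $t\ge0$, are equicontinuous. Let $y\in W^s_a(x)$ and $\ve>0$. If $p$ and $p'$ have compact orbits and are close enough to $x$ and $y$, then $|f((ta)p)-f((ta)p')|\le\ve$ for all large $t$. Recurrence of the pair gives $|f(p)-f(p')|\le\ve$. Hence $f(x)=f(y)$.

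(3) Such a function is constant on orbits, on stable leaves and on unstable leaves.
\end{proof}

\subsection{Orientations}
The orientations of the lines $E^\alpha$ form a principal $\{\pm1\}^\Delta$-bundle over $X_0$. The group $A$ acts on this bundle and commutes with the structure group. Let $X'$ be a connected component. Compose each generator of $\Z^\ell$ with an element of the structure group so that it preserves $X'$. This lifts the whole $A$-action to $X'$. On $X'$ the bundles $E^\alpha$ are oriented, and $A'=\R^k\times(2\Z)^\ell$ preserves the orientations.

From now on, $X=(\hA\times X')/A'$, and we identify $x\in X'$ with $[0,x]$. Each $W^\alpha$ is now the orbit foliation of a unit speed flow, so Lemma \ref{lem:paths} applies to $X$ and to stable and unstable leaves. The group $A$ acts on $X$ by $[b,x]\mapsto[b,ax]$. This action commutes with that of $\hA$, and the two agree on $A'$.

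\section{Invariant vector fields for Lyapunov hyperplanes}

Fix $\alpha\in\Delta$, and put $H=\ker\alpha$ and $c=c_\alpha$. Let $\nu$ be a H\"older exponent for $c$.

\begin{lemma}\label{lem:distortion}
Let $a$ be Anosov, and let $d_s$ be the distance in the leaves of $W^s_a$. For all $y\in W^s_a(x)$, $t\ge0$ and $g\in\hA$,
\begin{align}
|c(ta,y)-c(ta,x)|&\le C\,d_s(x,y)^\nu,\label{eq:dist1}\\
|c(g,y)-c(g,x)|&\le C\big(d_s(x,y)^\nu+d_s(gx,gy)^\nu\big).\label{eq:dist2}
\end{align}
\end{lemma}

\begin{proof}
The first bound is the sum of a geometric series. For the second, commutativity gives
\begin{equation}\label{eq:commute}
c(g,z)=c(g,bz)+c(b,z)-c(b,gz)\qquad(b\in\hA).
\end{equation}
Take $b=ta$, subtract the identities for $z=y$ and $z=x$, and let $t\to\infty$.
\end{proof}

\begin{proposition}\label{prop:bounded}
The cocycle $c$ is bounded on $H\times X$. Consequently it is bounded above on $\{\alpha\le0\}\times X$.
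\end{proposition}

\begin{proof}
Generic elements span $H$, and $c(-g,gx)=-c(g,x)$. So it suffices to bound $c(th,x)$ from below, for each generic $h\in H$ and all $t\ge0$. Choose an Anosov element $a$ near $h$ with $E^s_a=E^s_h\oplus E^\alpha$. Fix $\ve$ and $\delta$ for $a$ as in Lemma \ref{lem:closing}.

Suppose there is no lower bound, and let $K$ be large. There are orbit segments along which $c(th,\cdot)$ passes through arbitrarily many of the values $-K,-2K,-3K,\dots$, in this order. By compactness, two of the corresponding points are $\delta/2$-close. This gives $x$ and $g=th$ with
\[
c(g,x)\le-K,\qquad d(gx,x)<\delta/2,\qquad t\ge K/C.
\]
Follow a path of length at most $1$ in $W^s_a(x)$, starting at $x$. As long as its image under $g$ has length at most $1$, \eqref{eq:dist2} gives $c(g,\cdot)\le C-K$ along it. Since $t$ is large, $g$ also contracts $E^s_h$ strongly. So for large $K$ the length of the image never reaches $\delta/2$.

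Lemma \ref{lem:closing} now gives $y$ and $g'$ with $g'y\in W^u_\ve(y)$, $\dist(g',H)\le\ve$ and $c(g',y)\le C-K$. Let $z$ be a limit point of $(-\tau a)y$ as $\tau\to\infty$. Then $g'z=z$. By \eqref{eq:commute} with $b=-\tau a$, and \eqref{eq:dist1} for $-a$, we have $c(g',z)\le C-K$. For large $K$ this contradicts \eqref{eq:fixed}.
\end{proof}

\begin{proposition}\label{prop:field}
The bundle $E^\alpha$ is spanned by a continuous $H$-invariant vector field.
\end{proposition}

\begin{proof}
The function $w(x)=\sup_{h\in H}c(h,x)$ is bounded and lower semicontinuous, and $c(h,x)=w(x)-w(hx)$ for $h\in H$. Its upper envelope
\[
w^*(x)=\inf_{\ve>0}\ \sup_{B(x,\ve)}w
\]
satisfies the same equation. Hence $e^{-w^*}$ times the positive unit vector of $E^\alpha$ is $H$-invariant. It remains to show that $w^*$ is continuous. By \eqref{eq:commute}, $w$ and $w^*$ are uniformly Lipschitz along orbits. By Lemma \ref{lem:paths}, it suffices to show that $w^*$ is uniformly H\"older along each $W^\beta$.

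Put $w_\beta(x)=\sup\{c(h,x):h\in H,\ \beta(h)\le0\}$. The elements in this supremum are uniformly Lipschitz along $W^\beta$, by Proposition \ref{prop:bounded} for $\beta$. So \eqref{eq:dist2} gives $|w_\beta\circ\zeta_t-w_\beta|\le C|t|^\nu$, where $\zeta$ is the unit speed flow along $W^\beta$. Since $\zeta_t$ is a homeomorphism, $w_\beta^*$ satisfies the same bound.

We finish by showing that $w_\beta^*=w^*$. The supremum of a lower semicontinuous function over an open set can be computed on any dense subset. So it is enough to prove $w_\beta(p)=w(p)$ when $p$ has compact orbit. This is trivial if $\beta|_H=0$. Otherwise take $h_0\in H$ with $\beta(h_0)<0$. There are $t_j\to\infty$ and $b_j\to0$ with $(t_jh_0+b_j)p=p$, and \eqref{eq:fixed} gives $c(t_jh_0,p)\to0$. Thus $c(h+t_jh_0,p)\to c(h,p)$ for every $h\in H$, and $\beta(h+t_jh_0)<0$ for large $j$.
\end{proof}

\part{An Example}

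\section{Loss of regularity at a resonance}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Two independent totally positive units of a totally real cubic field give an action $\Z^2\acts\T^3$. Its weights $\chi_1,\chi_2,\chi_3$ are pairwise independent and sum to zero. Let $\Z^2$ act on $\T^3\times\T^3$ by this action and its inverse. The weights are now $\pm\chi_i$, so the action is totally Cartan. On every finite cover, each nonzero element is a hyperbolic affine map of a torus, and so is transitive. Thus the action is cone transitive. No finite cover has a rank one factor, since some nonzero element would act trivially on it.

Near $0$, let $x_1,x_2$ be the eigencoordinates of weights $\chi_1,\chi_2$, and let $e$ be an eigenvector of weight $-\chi_3=\chi_1+\chi_2$. The quadratic map $Q(x)=x_1x_2e$ commutes with the action. Let $L$ be a function which is supported near $0$, is smooth away from $0$, and equals $\log\log(1/|x|)$ for small $x$. For small $\ve$, the map $\Phi=\id+\ve LQ$ is a $C^1$ diffeomorphism of $\T^6$, smooth away from $0$. It is not $C^2$, because $D^2\Phi=\ve L\,D^2Q+o(1)$ as $x\to0$.

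We claim that $\Phi B\Phi^{-1}$ is $C^2$ for each element $B$ of the action. Near $0$ it equals $B+R\circ\Phi^{-1}$, where $R=\ve(L\circ B-L)\,BQ$. Direct differentiation gives
\[
|D^jR(x)|\le C|x|^{2-j}/\log(1/|x|)\quad(j=0,1,2),\qquad |D^2\Phi^{-1}(x)|\le C\log\log(1/|x|).
\]
Hence $D^2(R\circ\Phi^{-1})\to0$ at $0$, which proves the claim. The conjugated action inherits the properties listed in the first paragraph.

Suppose that a $C^2$ diffeomorphism $\Psi$ conjugates a finite cover of it to an affine action on $G/\Gamma$. Lift $\Phi$ to the cover. Then $\Psi\Phi$ is a $C^1$ conjugacy between two affine actions. Let $K(x)$ be its derivative, written in the eigenframe of the torus and a right invariant frame of $G/\Gamma$. Take a nonzero element $b$, with linear part $B$, and choose the second frame so that $K=\id$ at a fixed point of $b$. Then $K(bx)=BK(x)B^{-1}$, and $B$ is positive and diagonal. So each entry of $K$ is zero or $b$-invariant, and $K$ is constant. A $C^1$ map which carries a smooth frame to a smooth frame is smooth, by bootstrapping. Thus $\Psi\Phi$ is smooth and $\Phi$ is $C^2$, a contradiction.
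\end{proof}

\part{Rank One Factors and Invariant Functions}

\section{The quotient by invariant functions}\label{sec:quotient}

Fix $\alpha\in\Delta$ and put $H=\ker\alpha$. Identify two points of $X$ when every continuous $H$-invariant function takes the same value at both. Let $\pi:X\to Y$ be the quotient map. The space $Y$ is compact, connected and metrizable. The map $\pi$ collapses the $H$-orbits. It also collapses the leaves of $W^\beta$ for $\beta\ne\pm\alpha$, since these are contracted by elements of $H$. Every continuous map or flow which commutes with $H$ descends continuously to $Y$.

We use three such flows, and denote them by the same letters on $X$ and on $Y$. The first is $\phi_\tau=\tau a_0$, where $\alpha(a_0)=1$. The other two are the flows $\eta^\pm$ of the fields $V^\pm$ along $W^{\pm\alpha}$ given by Proposition \ref{prop:field}. If $-\alpha\notin\Delta$, we let $\eta^-$ be trivial. Put
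\[
\Theta_y(s,t,\tau)=\phi_\tau\eta^-_t\eta^+_sy\qquad(y\in Y).
\]

\begin{lemma}\label{lem:open}
The map $\Theta_y$ sends neighborhoods of $0$ onto neighborhoods of $y$. Consequently, if $M\subset X$ is invariant under $\phi$ and $\eta^\pm$, then $\pi|_M$ is an open map into $Y$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:paths} at the points of $\pi^{-1}(y)$, moving first along $\eta^+$, $\eta^-$ and $\phi$, and then in the collapsed directions. This shows that the image of a neighborhood of $0$ contains $\pi(U)$ for an open set $U\supset\pi^{-1}(y)$. The set $\pi(U)$ contains the open neighborhood $Y\setminus\pi(X\setminus U)$ of $y$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
One of the following holds.
\begin{enumerate}
\item The map $\pi$ collapses every coarse Lyapunov leaf.
\item We have $-\alpha\in\Delta$, and there is $\ve>0$ such that $\Theta_y(v)\ne y$ for all $y\in Y$ and $0<|v|<\ve$.
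\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (1) holds if $\eta^+$ or $\eta^-$ has a fixed point in $Y$. By symmetry, consider $\eta^+$. Let $Z$ be the set of $x$ such that $\pi$ collapses $W^\alpha(x)$. It is nonempty, closed and $\hA$-invariant, and it is a union of fibers of $\pi$. Choose an Anosov element $a$ with $\alpha(a)>0$. Lemma \ref{lem:paths} shows that $\pi$ collapses $W^u_a(x)$ for $x\in Z$. By Lemma \ref{lem:spread}(1), $Z=X$. By Lemma \ref{lem:spread}(2), $\pi$ also collapses the leaves of $W^s_a$. This proves (1). The same argument for $\eta^-$ covers the case $-\alpha\notin\Delta$.

Now suppose that $-\alpha\in\Delta$ and (2) fails. Then $\Theta_{y_j}(s_j,t_j,\tau_j)=y_j$ for a sequence of nonzero triples tending to $0$.

Assume that $s_j\ne0$ infinitely often, and fix $\sigma>0$. Apply $\phi_T$ with $T\ge0$ to this relation. Computing with a lift of $y_j$ to $X$, we obtain a relation of the same form at $\phi_Ty_j$, with parameters $(s_j(T),t_j(T),\tau_j)$. Here $|t_j(T)|\le C|t_j|$, while $|s_j(T)|$ is continuous in $T$ and tends to infinity. For large $j$, choose $T$ so that $|s_j(T)|=\sigma$. Passing to a limit in $j$, we find a point of $Y$ fixed by $\eta^+_\sigma$. The sets $\Fix(\eta^+_{2^{-q}})\subset Y$ are therefore nonempty, compact and nested. A point of their intersection is fixed by the flow $\eta^+$, so (1) holds. If $t_j\ne0$ infinitely often, argue in the same way with $T\le0$.

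The remaining case is $\phi_{\tau_j}y_j=y_j$, where we may take $\tau_j>0$. The map $\phi_{\tau_j}$ preserves $\pi^{-1}(y_j)$, and its iterates expand $W^\alpha$. So some $x_j$ in this fiber satisfies $\phi_{\tau_j}\eta^+_1x_j=\eta^+_{\sigma_j}\phi_{\tau_j}x_j$ with $\sigma_j\ne1$. Since $\tau_j\to0$, we have $\sigma_j\to1$. The point $y_j'=\eta^+_1y_j$ satisfies $\Theta_{y_j'}(\sigma_j-1,0,-\tau_j)=y_j'$, which is a case already treated.
\end{proof}

\section{Proof of Theorem \ref{thm:factor}}\label{sec:smooth-factor}

If (HR) fails, then alternative (2) of Lemma \ref{lem:dichotomy} holds for some $\alpha$. Fix such a weight, and put $E^c=T\mathcal O\oplus E^\alpha\oplus E^{-\alpha}$.

\subsection{Charts}
Let $p$ have compact orbit. The flow $\phi$ has no fixed point in $Y$, so $Hp$ is not dense in the torus $\hA p$. As $H$ has codimension one, $H\cap\Stab(p)$ is a lattice in $H$. Choose a generic element $h$ of this lattice, and put $M=\Fix(h)$. This nonempty compact set is invariant under $\hA$ and $\eta^\pm$. By Lemma \ref{lem:open}, $\pi(M)$ is open and closed, so $\pi(M)=Y$. By Lemma \ref{lem:fix}, near each point $x\in M$ the set $M$ lies in a $C^r$ submanifold tangent to $E^c_x$. By Lemma \ref{lem:paths}, it fills a neighborhood of $x$ in that submanifold. So $M$ is a $C^r$ submanifold tangent to $E^c$.

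Let $D\subset M$ be a small open $C^r$ disc of dimension three, transverse to the $H$-orbits. The $H$-saturation of an open subset of $D$ is open in $M$, so $\pi|_D$ is open. It is also injective. Indeed, by Lemma \ref{lem:paths}, any two points of $D$ are related by $z'=h'\phi_\tau\eta^-_t\eta^+_sz$, with $h'\in H$ and $s,t,\tau$ all small. If $\pi z=\pi z'$, then alternative (2) forces $s=t=\tau=0$, and transversality gives $z'=z$. The maps $(\pi|_D)^{-1}$ therefore form a topological atlas of $Y$.

\subsection{Smoothness}
We claim that $\kappa=(\pi|_D)^{-1}\circ\pi$ is a $C^{r'}$ submersion on the open set $\pi^{-1}(\pi D)$. On a neighborhood of $D$ in $M$, it is the projection along $H$-orbits, which is $C^r$. The maps $T^\pm_s(x)=\psi_x(sV^\pm(x))$, defined with the linearizations of $W^{\pm\alpha}$, commute with $H$ and so descend to $Y$. Since $\pi x=\pi\kappa x$, we get
\begin{equation}\label{eq:kappa}
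\kappa(T^\pm_sx)=\kappa(T^\pm_s\kappa x),\qquad \kappa(bx)=\kappa(b\,\kappa x)
\end{equation}
for small $s\in\R$ and $b\in\hA$. The right-hand sides involve only points of $M$ near $D$. Hence $\kappa$ is locally uniformly $C^r$ along $W^{\pm\alpha}$ and along orbits. It is constant along $W^s_h$ and $W^u_h$.

Choose an Anosov element $a$ with $E^s_a=E^s_h\oplus E^\alpha$ and $E^u_a=E^u_h\oplus E^{-\alpha}$. Apply Journ\'e's theorem in the leaves of $W^s_a$ and of $W^u_a$, then in the weak stable leaves, and then in $X$. This shows that $\kappa$ is $C^{r'}$. By \eqref{eq:kappa}, its derivative sends $V^+$, $V^-$ and the generator of $\phi$ to a basis of $TD$. This proves the claim.

The transition maps of the atlas are restrictions of the maps $\kappa$. So $Y$ is a $C^{r'}$ manifold, and we give it a compatible smooth structure. The map $\pi$ is a $C^{r'}$ submersion. The action of $A$ commutes with $H$, so it descends to a $C^{r'}$ action on $Y$, in which $a\in A'$ acts by $\phi_{\alpha(a)}$.

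\subsection{Descent from the suspension}
Put $Y'=\pi(X')$. If $\R^k\not\subset H$, then $H+\R^k=\hA$. In this case $Y'=Y$, the map $\pi|_{X'}$ is a submersion, and $\alpha(A')=\R$.

Suppose that $\R^k\subset H$. Since $H$ is spanned by elements of $\Stab(p)\subset A'$, the group $\alpha(A')$ is infinite cyclic. The map $[b,x]\mapsto\alpha(b)$ from $X$ to the circle $\R/\alpha(A')$ is an $H$-invariant submersion with zero set $HX'$. It descends to a submersion on $Y$ with zero set $Y'$. Thus $Y'$ is a $C^{r'}$ surface. The map $\pi|_{X'}$ is a submersion onto it, because $D\pi$ is injective on $E^\alpha\oplus E^{-\alpha}$.

In both cases, an element $a\in A'$ with $\alpha(a)<0$ contracts the nontrivial curves $\pi(W^\alpha(x))\subset Y'$. So it is neither the identity nor conjugate to a translation of a torus. It follows that the quotient of $A$ which acts faithfully on $Y'$ contains $\alpha(A')$ with finite index. This quotient is therefore the product of $\R$ or $\Z$ with a finite group. It acts locally freely by alternative (2). Hence $Y'$ is a non-Kronecker $C^{r'}$ rank one factor. \qed

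\part{From an Invariant Frame to a Lie Group}

Throughout this part we assume (HR), which we use in the following form.

\begin{enumerate}
\item[(HR$'$)] Let $\alpha\in\Delta$ and $\chi\in\hA^*$. If $f$ is continuous and $f(hx)=e^{\chi(h)}f(x)$ for all $h\in\ker\alpha$, then $f$ is constant on every coarse Lyapunov leaf.
\end{enumerate}
Indeed, either $\chi$ vanishes on $\ker\alpha$ and (HR) applies, or $f=0$ because $f$ is bounded.

\section{The invariant frame}\label{sec:frame}

\begin{lemma}
After rescaling each weight $\alpha$ by a positive constant, there is a continuous vector field $V_\alpha$ spanning $E^\alpha$ such that $a_*V_\alpha=e^{\alpha(a)}V_\alpha$ for all $a\in\hA$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:quotient}. By (HR), the flows $\eta^\pm$ are trivial on $Y$. By Lemma \ref{lem:open}, the orbit maps of $\phi$ are open. So the compact connected space $Y$ is a point or a circle, and $\phi_T=\id$ on $Y$ for some $T>0$.

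Write $(\phi_\tau)_*V^+=f_\tau V^+$. The functions $f_\tau$ are $H$-invariant, and hence $\phi_T$-invariant. The identity $f_T\cdot(f_\tau\circ\phi_{-T})=f_\tau\cdot(f_T\circ\phi_{-\tau})$ then shows that $f_T$ is $\phi$-invariant. So $f_T$ is a constant $e^{\lambda T}$, and $\lambda>0$ because $\phi$ expands $E^\alpha$. Put $V_\alpha=\int_0^Te^{-\lambda\tau}(\phi_\tau)_*V^+\,d\tau$. The integrand is $T$-periodic, so $V_\alpha$ has the required property for the weight $\lambda\alpha$.
\end{proof}

The fields $V_\alpha$, together with generators of the $\hA$-action, form a frame $V_1,\dots,V_n$ of $X$. Let $\chi_i$ be the weight of $V_i$, which is zero for the generators. In this frame, $Da$ is the constant diagonal matrix $\Lambda(a)$ with entries $e^{\chi_i(a)}$. The flow $\eta^\alpha$ of $V_\alpha$ satisfies
\begin{equation}\label{eq:renorm}
a\circ\eta^\alpha_s=\eta^\alpha_{e^{\alpha(a)}s}\circ a.
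\end{equation}

\begin{proposition}\label{prop:loglip}
The frame has modulus of continuity $O(s\log(1/s))$.
\end{proposition}

\begin{proof}
Approximate the frame by a smooth one, and let the columns of $F(x)\in GL(n,\R)$ be the coordinates of the $V_j(x)$ in the smooth frame. The matrix of $Da$ in the smooth frame is $B(a,x)=F(ax)\Lambda(a)F(x)^{-1}$. It is $C^1$ in $(a,x)$, because the action is $C^2$. In particular $F$ is Lipschitz along orbits. By Lemma \ref{lem:paths}, it suffices to fix $\alpha$ and show that
\[
P(x,s):=F(\eta^\alpha_sx)^{-1}F(x)-\id
\]
is $O(s\log(1/s))$ as $s\downarrow0$. Since $B(b,\eta^\alpha_sx)^{-1}B(b,x)=\id+O_b(s)$, equation \eqref{eq:renorm} gives
\begin{equation}\label{eq:P}
P(bx,e^{\alpha(b)}s)=\Lambda(b)P(x,s)\Lambda(b)^{-1}+O_b(s)\qquad(b\in\hA).
\end{equation}

Fix $a$ with $e^{\alpha(a)}=1/2$. Consider an entry $p=P_{ij}$. Put $\chi=\chi_i-\chi_j$, and define $v$ by $e^{\chi(a)}=2^{-v}$. Then
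\[
p(ax,s/2)=2^{-v}p(x,s)+O(s).
\]
If $v\ge1$, then $\sup_x|p(x,s)|/s$ increases by at most an additive constant when $s$ is halved. This gives the required bound.

If $v<1$, consecutive terms of the sequence $2^{qv}p((qa)x,2^{-q}s)$ differ by $O(2^{q(v-1)}s)$. So the sequence has a continuous limit $\bar p(x,s)$, and $p=\bar p+O(s)$. The error in \eqref{eq:P} disappears in the limit:
\[
\bar p(bx,e^{\alpha(b)}s)=e^{\chi(b)}\bar p(x,s).
\]
Taking multiples of $a$ for $b$, we get $\sup_x|\bar p(x,s)|=Ks^v$ for some $K\ge0$. Taking $b\in\ker\alpha$ and using (HR$'$), we see that $\bar p(\cdot,s)$ is constant along $W^\alpha$.

It remains to show that $K=0$ for every entry with $v<1$. If not, take an entry with $K\ne0$ for which $v$ is least. Then $v>0$, since $P\to0$ uniformly as $s\to0$. By minimality, the whole matrix satisfies $P=O(s^v)$. As $\id+P$ is a cocycle over $\eta^\alpha$,
\[
p(x,2s)=p(x,s)+p(\eta^\alpha_sx,s)+O(s^{2v}).
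\]
In the limit, $\bar p(x,2s)=\bar p(x,s)+\bar p(\eta^\alpha_sx,s)=2\bar p(x,s)$. Hence $2^vK=2K$, a contradiction.
\end{proof}

\section{Differentiability of the coarse Lyapunov flows}

We use Young's integral \cite{You}, in the form of the following elementary lemma.

\smallskip\noindent
\emph{Sewing lemma} \cite{FP}. Let $\mu(t,t')\in\R^n$ be continuous and defined for nearby $t\le t'$. Suppose that
\[
|\mu(t,t'')-\mu(t,t')-\mu(t',t'')|\le K(t''-t)^{1+\ve}\qquad(t\le t'\le t'')
\]
for some $\ve>0$. Then the sums $\sum\mu(t_i,t_{i+1})$ over partitions of an interval converge as the mesh tends to zero. The limit is an additive function of the interval. On a short interval $[t,t']$ it differs from $\mu(t,t')$ by at most $C_\ve K(t'-t)^{1+\ve}$.

\begin{proposition}\label{prop:C1}
For each $\alpha\in\Delta$, the maps $\eta^\alpha_s$ are $C^1$. There is a constant matrix $L_\alpha$ such that the matrix of $D\eta^\alpha_s$ in the frame is $e^{sL_\alpha}$ at every point.
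\end{proposition}

\begin{proof}
Write $\eta=\eta^\alpha_s$ and $H=\ker\alpha$, so that $\eta$ commutes with $H$. All estimates below are uniform for bounded $s$.

\smallskip\noindent\emph{Step 1: $\eta$ is $\theta$-H\"older for every $\theta<1$.}
By Proposition \ref{prop:loglip}, the distance $\rho$ between two nearby orbits of $V_\alpha$ satisfies $|\rho'|\le C\rho\log(1/\rho)$. Hence $\rho(s)\le\rho(0)^{\exp(-C|s|)}$. This proves the claim when $s$ is small in terms of $\theta$. The general case follows by conjugating with \eqref{eq:renorm}.

\smallskip\noindent\emph{Step 2: integration along the images of leaves.}
Let $\omega:TX\to\R^n$ give the coordinates of a vector in the frame. For nearby points put $\delta(y,z)=\omega(\exp_y^{-1}z)$. Then $|\delta(y,z)|$ is comparable to $d(y,z)$, and
\begin{equation}\label{eq:delta}
\delta(ay,az)=\Lambda(a)\delta(y,z)+O_a(d(y,z)^2).
\end{equation}
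Since $\omega$ is $\frac34$-H\"older, three points within distance $\rho$ of each other satisfy
\[
\delta(y,y'')-\delta(y,y')-\delta(y',y'')=O(\rho^{7/4}).
\]

Fix $\beta\in\Delta$ and put $\gamma_x(t)=\eta(\eta^\beta_tx)$. This path is $\frac34$-H\"older by Step 1. So the sewing lemma applies to $\mu(t,t')=\delta(\gamma_x(t),\gamma_x(t'))$ with $1+\ve=21/16$. Let $J(x,t)\in\R^n$ be the resulting integral over $[0,t]$. The sums converge uniformly, so $J$ is continuous in $x$, $t$ and $s$. For $t,t'\ge0$ and $h\in H$,
\begin{align}
J(x,t)&=\delta(\gamma_x(0),\gamma_x(t))+O(t^{21/16})\qquad(t\to0),\label{eq:J1}\\
J(x,t+t')&=J(x,t)+J(\eta^\beta_tx,t'),\label{eq:J2}\\
J(hx,e^{\beta(h)}t)&=\Lambda(h)J(x,t).\label{eq:J3}
\end{align}
For \eqref{eq:J3}, note that $h\gamma_x(t)=\gamma_{hx}(e^{\beta(h)}t)$. The errors from \eqref{eq:delta} contribute $\sum O(|t_{i+1}-t_i|^{3/2})$ to the sums, and this tends to zero with the mesh.

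\smallskip\noindent\emph{Step 3: there is $h\in H$ such that}
\begin{equation}\label{eq:linear}
J(x,t)=t\,J\big((\log(1/t)\,h)x,\,1\big)\qquad(t>0).
\end{equation}
Suppose first that $\beta|_H=0$. By \eqref{eq:J3} and (HR$'$), $J(\cdot,t)$ is constant along $W^\beta$. By \eqref{eq:J2}, it is then linear in $t$, and we take $h=0$.

Otherwise choose $h\in H$ with $\beta(h)=1$. By \eqref{eq:J3}, the $i$th component satisfies
\[
J_i(x,t)=t^{v}J_i\big((\log(1/t)\,h)x,\,1\big),\qquad v=\chi_i(h).
\]
Thus $\sup_x|J_i(x,t)|=Kt^v$. If $K\ne0$, then \eqref{eq:J2} gives $2^v\le2$, while Step 1 and \eqref{eq:J1} give $v\ge\theta$ for every $\theta<1$. So $J_i=0$ or $v=1$, and \eqref{eq:linear} follows.

\smallskip\noindent\emph{Step 4: $\eta$ is $C^1$.}
By \eqref{eq:J1} and \eqref{eq:linear}, $\eta$ is uniformly Lipschitz along every $W^\beta$. Along orbits we have $\eta(bx)=b\,\eta^\alpha_{e^{-\alpha(b)}s}x$. So $\eta$ is $C^1$ along orbits, and it sends the generator $V_b$ of $b\in\hA$ to $V_b-s\alpha(b)V_\alpha$. By Lemma \ref{lem:paths}, $\eta$ is Lipschitz on $X$. By Rademacher's theorem it is differentiable almost everywhere. At a point $x$ of differentiability, \eqref{eq:J1} and \eqref{eq:linear} give
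\[
\omega\big(D\eta\,V_\beta(x)\big)=\lim_{\tau\to\infty}J((\tau h)x,1).
\]
The frame defines a volume with continuous positive density. Each $a\in\hA$ multiplies this volume by a constant, and therefore preserves it. By Poincar\'e recurrence, the limit above equals $J(x,1)$ for almost every $x$. So the derivative of the Lipschitz map $\eta$ agrees almost everywhere with a continuous function, and $\eta$ is $C^1$. Moreover, the matrix $S(x,s)$ of $D\eta^\alpha_s$ in the frame is continuous in $(x,s)$.

\smallskip\noindent\emph{Step 5: the derivative is constant.}
Differentiating \eqref{eq:renorm} gives
\[
S(ax,e^{\alpha(a)}s)=\Lambda(a)S(x,s)\Lambda(a)^{-1}.
\]
By (HR$'$), $S(\cdot,s)$ is constant along $W^\alpha$. The chain rule now shows that $s\mapsto S(x,s)$ is a continuous one-parameter group $e^{sL(x)}$. The generator $L(x)$ is continuous in $x$, since it equals $s^{-1}\log S(x,s)$ for a fixed small $s$. Its entries satisfy $L_{ij}(ax)=e^{(\chi_i-\chi_j-\alpha)(a)}L_{ij}(x)$. Each entry is bounded, so it is zero or $\hA$-invariant. By Lemma \ref{lem:spread}(3), $L$ is constant.
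\end{proof}

\section{Proofs of Theorems \ref{thm:affine} and \ref{thm:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
The fields $V_\alpha$ and the generators of $\R^k$ restrict to a frame of $X'$, which we number $V_1,\dots,V_m$. Their flows $\eta^j$ preserve $X'$. In this frame, $D\eta^j_t=e^{tL_j}$ with $L_j$ constant. This follows from Proposition \ref{prop:C1} for the fields $V_\alpha$, and from the form of $\Lambda$ for the generators.

For $x\in X'$, put $\Psi_x(t)=\eta^1_{t_1}\cdots\eta^m_{t_m}x$. Its $j$th partial derivative has coordinates
\[
e^{t_1L_1}\cdots e^{t_{j-1}L_{j-1}}e_j
\]
in the frame, where $e_j$ is the $j$th standard basis vector. So $\Psi_x$ is a $C^1$ chart near $0$, and the frame is smooth in this chart. The transition maps are $C^1$ and carry a smooth frame to a smooth frame, so they are smooth. We obtain a new smooth structure on $X'$, which is $C^1$ compatible with the given one, and in which the $V_j$ are smooth.

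In this structure, $[V_i,V_j]=\frac{d}{dt}\big|_{t=0}(\eta^i_{-t})_*V_j$ has the constant coordinates $-L_ie_j$. So the $V_j$ span a Lie algebra $\mathfrak g$. A finite-dimensional Lie algebra of smooth vector fields on a closed manifold integrates to an action of the corresponding simply connected group $G$ \cite{Pal}. Since the $V_j$ form a frame, this action is locally free and transitive. An orbit map $g\mapsto gx_0$ therefore gives a diffeomorphism $\Phi:G/\Gamma\to X'$ for the new structure, with $\Gamma$ discrete.

Let $a\in A$. It fixes the generators of $\R^k$. On $X$ we have $a_*V_\alpha=fV_\alpha$, where $f$ is continuous and $\hA$-invariant, and hence constant. So $a$ is smooth in the new structure and induces an automorphism of $\mathfrak g$. This integrates to an automorphism $\sigma_a$ of $G$ with $a(gx)=\sigma_a(g)\,ax$. Write $ax_0=g_ax_0$. Then $\Phi^{-1}a\Phi$ is induced by the automorphism $g\mapsto g_a^{-1}\sigma_a(g)g_a$, which preserves $\Gamma$, followed by translation by $g_a$. So the action on $G/\Gamma$ is affine.

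For the given structure on $X'$, the map $\Phi$ is a $C^1$ diffeomorphism which carries a smooth frame to $(V_j)$. By Proposition \ref{prop:loglip}, $\Phi$ and its inverse are $C^{1,\theta}$ for every $\theta<1$. This settles the case $r=2$.

Let $r=\infty$. Define $u_x(t)$ by $\eta^\alpha_tx=\psi_x(u_x(t)V_\alpha(x))$. Then $u_x(t)=t+o(t)$ uniformly in $x$, and $u_x(t)=e^{-\alpha(a)}u_{ax}(e^{\alpha(a)}t)$. Letting $\alpha(a)\to-\infty$ gives $u_x(t)=t$. Consequently, if $f$ is smooth for the given structure, then $V_j^qf$ exists and is continuous for all $j$ and $q$. In the new structure, $\sum_jV_j^{2q}$ is an elliptic operator of order $2q$ with smooth coefficients. By elliptic regularity, $f\circ\Phi$ lies in every Sobolev space $H^{2q}$, so it is smooth. Thus the $C^1$ diffeomorphism $\Phi$ is $C^\infty$, and so is its inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
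In part (1), let $r'=(1,\theta)$ with the exponent in the hypothesis. In part (2), let $r'=\infty$. The finite cover $A\acts X'$ has no non-Kronecker $C^{r'}$ rank one factor. By Theorem \ref{thm:factor}, condition (HR) holds. Theorem \ref{thm:affine} then gives the conjugacy.
\end{proof}

\end{document}
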